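# Twist rigidity of cyclotomic associators and a canonical invariant of links in the solid torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brochier attached to every cyclotomic associator a universal $N$-finite type invariant of tangles in the solid torus. We show that on links this invariant does not depend on the associator. In particular, the invariant coming from the cyclotomic KZ equation has rational coefficients. The proof embeds the space of $N$-chord diagrams in a space of Jacobi diagrams, in which all solutions of the mixed pentagon and octagon equations are twist equivalent. We also express the invariant of any link through its value on the core and the ordinary Kontsevich integral. The rigidity statement holds as well for every metrized Lie superalgebra with an isometry of finite order.

## 0. Introduction

The combinatorial Kontsevich integral depends on the choice of a Drinfeld associator. Le and Murakami [LM] proved that its value on a link does not. This is why one can speak of *the* Kontsevich integral of a link, and why its coefficients are rational.

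For tangles in the solid torus, or B-tangles, Brochier [Br2] introduced a filtration for each $N\ge1$, together with spaces $B_N(S)$ of $N$-chord diagrams. He constructed a functorial universal invariant from any cyclotomic associator $(\Phi,\Psi)$ in the sense of Enriquez [En]. There are many such pairs, and the dependence on this choice is not examined in [Br2]. We determine it.

**Theorem 0.1.** *Let $N\geq1$, and let $\mathbb K$ be a field of characteristic $0$.*

1. *The functors attached to two cyclotomic associators become conjugate after passing to Jacobi $N$-diagrams.*
2. *They take the same value $Z_N(L)\in\widehat B_N(S)$ on every framed oriented link $L$ in the solid torus. This value has rational coefficients.*
3. *If $N'\mid N$, reduction of labels sends $Z_N(L)$ to $Z_{N'}(L)$. The invariant of the mirror image of $L$ is obtained by inverting labels and multiplying the degree $d$ part by $(-1)^d$.*
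4. *$Z_N(L)$ is obtained by cabling $Z_N(\mathrm{core})$ and inserting the ordinary Kontsevich integral of a tangle obtained by cutting $L$ open.*

The method is Drinfeld's twisting argument [Dr], as adapted to diagrams in [LM]. For a semisimple Lie algebra, related rigidity results were proved by Brochier [Br1] for Cartan automorphisms, and by De Commer–Neshveyev–Tuset–Yamashita [DNTY] for involutions. The cohomology computation we need is due to Calaque [Ca] for Lie algebras. Other universal invariants of links in the solid torus were constructed in [AMR, Go, Li, HM]. The additional work here is a rigidity argument that uses no semisimplicity, and the passage back from Jacobi diagrams to $B_N(S)$. The latter extends Bar-Natan's STU theorem [BN] to labels and to legs on the fixed strand.

These results are structural, and they fall short of the main open problems of the subject. They do not decide whether finite type invariants separate knots or detect orientation. We also do not obtain a closed formula for $Z_N(\mathrm{core})$.

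Section 1 recalls the construction of [Br2]. Section 2 introduces Jacobi $N$-diagrams, and Section 3 proves rigidity. Theorem 0.1 is proved in Section 4, and Section 5 treats Lie algebras.

## 1. Reminder and definitions

### 1.1. $N$-chord diagrams

Let $S$ be a skeleton and let $I$ be the fixed strand, which we call the *pole*. An $N$-chord diagram has chords from $S$ to $S$, chords from $S$ to $I$, and labels in $\mathbb Z/N$ on $S$. In [Br2] each component also carries a residue modulo $2$. The residue of the invariant of a tangle does not involve the associator, so we suppress it.

For small arcs $1,2,\dots$ of $S$, write $\tau_i$ for the label $\bar1$ on the arc $i$, and $t_{ij}$ for a chord. Put
$$t^{\circ}_{12}=\frac1N\sum_{a\in \mathbb Z/N}\tau_1^{-a}t_{12}\tau_1^{a}.$$
Let $c_1$ be the same averaged chord with both ends consecutive on the arc $1$. We replace the chord $t_{01}$ from the pole to the arc $1$ by
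$$u_1=\tfrac1N t_{01}-\tfrac12c_1 .$$
This change of variables is triangular with respect to the number of pole chords. In the new variables the defining relations of $B_N(S)$ are
$$[\tau_1\tau_2,t_{12}]=0,\qquad[\tau_1,u_1]=0,\tag{1.1}$$
$$[t_{13}+t_{23},t_{12}]=0,\qquad[u_1+u_2,t_{12}]=0,\tag{1.2}$$
$$[u_1,u_2+t^\circ_{12}]=0.\tag{1.3}$$
Indeed, (1.1) is the relation Nat of [Br2], and the labelled 4T relations are conjugates of the first relation in (1.2). By 4T, $c_1$ commutes with $t^\circ_{12}$, and $c_1+c_2+2t^\circ_{12}$ commutes with $t_{12}$. Hence NT1 becomes (1.3), and NT2 becomes the second relation in (1.2).

### 1.2. Associators

Superscripts denote cabling, with $0$ standing for the pole. Thus $X^{0,1,23}$ is obtained by doubling the second strand of $X$, and $X^{01,2,3}$ by doubling the pole into the pole and a strand. For instance $u^{01,2}=u_2+t^\circ_{12}$. The superscript $\emptyset$ deletes a strand and kills diagrams with a leg on it. A strand can also be cabled by any word $w$ in $\{+,-\}$, with the usual signs. Set
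$$R=e^{t_{12}/2},\qquad E=\tau_1\exp\left(u_1+\tfrac12c_1\right).$$

A cyclotomic associator is a pair $(\Phi,\Psi)$, where $\Phi$ is a Drinfeld associator and $\Psi$ is a group-like series in $t_{01}$ and the $\tau_1^{-a}t_{12}\tau_1^a$, such that
$$\Psi^{0,1,23}\,\Psi^{01,2,3}=\Phi^{1,2,3}\,\Psi^{0,12,3}\,\Psi^{0,1,2},\tag{P}$$
$$E^{01,2}=(\Psi^{0,1,2})^{-1}R\,\Psi^{0,2,1}\,E^{0,2}\,(\Psi^{0,2,1})^{-1}R\,\Psi^{0,1,2}.\tag{O}$$
Such pairs exist over $\mathbb Q$ [En]. They satisfy
$$\Psi^{0,\emptyset,2}=\Psi^{0,1,\emptyset}=1.\tag{1.4}$$
The first equality holds because every generator meets the strand $1$. The second follows by deleting the strands $2$ and $3$ in (P).

### 1.3. The functor

We use parenthesized words, and write $Z_\Phi$ for the Kontsevich functor of ordinary tangles. Every B-tangle is a composite of tangles of two kinds:

- $\mathrm{id}_\bullet\otimes T$, with $T$ an ordinary tangle;
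- $\tau_{\bullet,\epsilon}^{\pm1}\otimes\mathrm{id}_w$, in which a strand of orientation $\epsilon$ turns once around the pole.

The functor $Z=Z_{\Phi,\Psi}$ of [Br2] is the functor of braided module categories given by
$$Z(\mathrm{id}_\bullet\otimes T)=Z_\Phi(T),\qquad Z(\tau_{\bullet,\epsilon}\otimes\mathrm{id}_w)=\Psi^{0,\epsilon,w}E^{0,\epsilon}(\Psi^{0,\epsilon,w})^{-1}.\tag{1.5}$$

We call a diagram *ordinary* if it has no label and no leg on the pole.

**Theorem 1.1** (Le–Murakami [LM]). *Let $\Phi,\Phi'$ be Drinfeld associators. There is an ordinary series $F$ on two strands, with $F^{2,1}=F^{1,2}$ and $F^{1,\emptyset}=1$, such that*
$$\Phi'=F^{2,3}F^{1,23}\,\Phi\,(F^{1,2}F^{12,3})^{-1}.$$
*Moreover there are invertible ordinary series $K_w$, with $K_\emptyset=1$ and $K_{(ww')}=F^{w,w'}(K_w\otimes K_{w'})$, such that $Z_{\Phi'}(T)=K_{w'}Z_\Phi(T)K_w^{-1}$ for every tangle $T:w\to w'$.*

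## 2. Jacobi $N$-diagrams

### 2.1. Definition

Let $e=\frac1N\sum_a[a]\in\mathbb K[\mathbb Z/N]$.

**Definition 2.1.** The space $A_N(S)$ is spanned by vertex-oriented uni-trivalent graphs with legs on $S\sqcup I$, carrying labels in $\mathbb Z/N$ on $S$ and on oriented edges. The relations are the following.

- Consecutive labels add, and reversing an edge changes the sign of its labels.
- A label can be pushed through an internal vertex or a vertex on $S$, appearing on both of the other branches.
- A label next to a leg on $I$ can be erased.
- The relations AS and IHX hold, and so does STU on $S$.
- STU holds on $I$, with $e$ inserted on the two edges that are merged.

The degree is half the number of vertices. Sending $u_1$ to the chord from the pole to the arc $1$ defines a map
$$J:B_N(S)\longrightarrow A_N(S),$$
since (1.1)–(1.3) follow from these relations.

Edges with labels describe a metrized Lie algebra $\mathfrak g$ with an isometry $\sigma$, $\sigma^N=1$, in a $\mathbb K$-linear idempotent complete tensor category. The idempotents $e$ and $1-e$ split it as $\mathfrak g=\mathfrak l\oplus\mathfrak m$. A strand carries $U\mathfrak g\rtimes\mathbb Z/N$, and the pole carries $U\mathfrak l$.

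The Poincaré–Birkhoff–Witt theorem holds in this setting, by the proof of [BN, Theorem 8]; see also [DM, §1.3.7]. It says that averaging over the orderings of the legs on an interval is an isomorphism from diagrams with unordered legs, and that it commutes with cabling. Its inverse is computed by reordering and merging legs, using STU on that interval.

### 2.2. Comparison with chord diagrams

Call a diagram *attached* if every connected component of its graph has a leg on $S$.

**Lemma 2.2.** *There is a linear map $\rho_0$ from the span of attached diagrams to $B_N(S)$ which sends $J(D)$ to $D$ for every chord diagram $D$. It respects every relation of Definition 2.1 all of whose terms are attached.*

*Proof.* We argue by induction on the number $v$ of internal vertices. A label next to a leg on $S$ is moved to $S$ by conjugation. For $v=0$ this is unambiguous by (1.1).

If $v>0$, some leg on $S$ is adjacent to an internal vertex. Resolving it by STU gives a difference of two attached diagrams with $v-1$ internal vertices, and we use this to define $\rho_0$. We must show that the choice of leg does not matter.

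If two legs are adjacent to different vertices, the two resolutions commute, and the claim follows by induction.

Suppose that two legs, on arcs $1$ and $2$, are adjacent to the same vertex. Let $z$ be the third edge at this vertex. Up to sign, the two resolutions differ by
$$[z_1+z_2,t_{12}],$$
where $z_i$ means that $z$ ends on the arc $i$. By induction we may evaluate these four diagrams by resolving $z$, then the legs so created, and so on. This replaces $z$ by a Lie polynomial $P$ in ends of labelled chords, and $P$ is the same in all four diagrams. Ends on different arcs commute, so
$$P(p_1,q_1,\dots)+P(p_2,q_2,\dots)=P(p_1+p_2,q_1+q_2,\dots).$$
Each sum $p_1+p_2$ commutes with $t_{12}$ by (1.2), whether the other end of its chord is on $S$ or on $I$. The difference therefore vanishes. So $\rho_0$ is well defined, and it respects STU on $S$.

For AS, IHX and the pushing of a label through an internal vertex, resolve all terms in the same way until an outer edge of the local picture is a leg on $S$. The relation then becomes, respectively, the antisymmetry of a commutator, the Jacobi identity, or the compatibility of commutators with conjugation. The remaining relations on labels reduce to (1.1).

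For STU on $I$, resolve every internal vertex of the two unmerged terms, and perform the same resolutions on the merged term. The merged term is left with a single internal vertex, having one leg on $I$ and two legs on $S$. The resulting identity is (1.3). ∎

**Proposition 2.3.** *The map $J$ is injective for every skeleton $S$.*

*Proof.* By PBW on the pole, $A_N(S)$ is presented by diagrams with unordered pole legs, subject to the relations other than STU on $I$. In each of these relations, either all terms are attached or none is.

Define $\rho$ on an attached diagram by averaging $\rho_0$ over the orderings of its pole legs. Define it to be zero on the other diagrams. By Lemma 2.2, $\rho$ is well defined on $A_N(S)$.

Rewriting an attached diagram in unordered form only reorders and merges pole legs, and both operations preserve attachedness. Thus $\rho=\rho_0$ on attached diagrams, and $\rho J=\mathrm{id}$. ∎

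### 2.3. Commutation relations

Let $A_n$ be the completed algebra of Jacobi $N$-diagrams on the pole and $n$ downward strands, with no label on the strands.

**Lemma 2.4.**

1. *An ordinary diagram on a set of strands commutes with every element in which these strands are cabled together.*
2. *Every $X\in A_1$ commutes with $\tau_1$ and with $E$. Both $X^{0,1}$ and $E^{0,1}$ commute with every element of the form $Y^{01,2,\dots}$.*

*These statements are preserved by cabling. Statement (1) also holds, as a naturality statement, for ordinary diagrams on any skeleton.*

*Proof.* A leg summed over a set of strands slides through an ordinary diagram, by STU and IHX. A label placed on all these strands slides through it too. This gives (1).

A leg carrying $e$ also slides past labels and past pole legs. Hence such a leg, summed over the pole and the strand, commutes with $A_1$. It also commutes with $\tau_1$. Pushing a label through the graph and erasing it at the pole shows that $\tau_1$ commutes with $A_1$.

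Let $C$ be the chord with both ends on the pole. It is central there, and $2u_1+c_1=C^{01}-C^0$. Therefore $E$ commutes with $A_1$. Finally, the legs of $Y^{01,2,\dots}$ on the pole and the strand $1$ are sums of the kind just considered. ∎

## 3. Twist rigidity

### 3.1. Twists

**Definition 3.1.** An *admissible pair* consists of a Drinfeld associator $\Phi$ and an element $\Psi\in A_2$ with constant term $1$, satisfying (P), (O) and (1.4).

The element $\Psi$ is not required to be horizontal or group-like. For $G\in A_1$ with constant term $1$ and $G^{0,\emptyset}=1$, put
$$\Psi^G=G^{0,12}\,\Psi\,(G^{01,2}G^{0,1})^{-1}.$$

**Lemma 3.2.** *Let $(\Phi,\Psi)$ be admissible. Then $(\Phi,\Psi^G)$ is admissible, and $(\Psi^{G})^{G'}=\Psi^{G'G}$. If $F$ is as in Theorem 1.1, then $(\Phi',F^{1,2}\Psi)$ is admissible.*

*Proof.* Condition (1.4) is immediate, and the composition rule follows from Lemma 2.4(2).

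By Lemma 2.4, twisting by $G$ multiplies both sides of (P) by $G^{0,123}$ on the left and by $(G^{012,3}G^{01,2}G^{0,1})^{-1}$ on the right.

In (O), the element $G^{0,12}=G^{0,21}$ commutes with $R$, and $E^{0,2}$ commutes with $G^{02,1}G^{0,2}$. So the right-hand side is conjugated by $G^{01,2}G^{0,1}$. This element commutes with $E^{01,2}$, so (O) is preserved.

Twisting by $F$ multiplies both sides of (P) on the left by $F^{2,3}F^{1,23}$. It leaves (O) unchanged, because $F$ is symmetric and commutes with $R$. ∎

In particular, every Drinfeld associator is part of an admissible pair.

### 3.2. The cobar complex

The spaces $A_n$ form a complex under the alternating sum of the cabling maps. In low degrees,
$$\delta g=g^{01,2}-g^{0,12}+g^{0,1},\qquad\delta\psi=\psi^{01,2,3}-\psi^{0,12,3}+\psi^{0,1,23}-\psi^{0,1,2}.$$

**Lemma 3.3.** *A homogeneous cocycle $\psi\in A_2$ can be written $\psi=\delta g+\omega$, with $g$ and $\omega$ of the same degree as $\psi$. Here $\omega$ has no pole leg and exactly one leg on each strand, both of these legs carry $1-e$, and $\omega^{0,2,1}=-\omega^{0,1,2}$.*

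*Proof.* By PBW, the complex is obtained by applying $\mathrm{Hom}(\mathbf 1,-)$ to $S\mathfrak l\otimes(S\mathfrak g)^{\otimes\bullet}$. Its differential uses only the coproducts of the symmetric algebras. Thus, in each polynomial degree, it is a complex of Schur functors in $\mathfrak l$ and $\mathfrak m$.

First let $\mathfrak l$ and $\mathfrak m$ be vector spaces. The cosimplicial space is the tensor product of $S\mathfrak l\otimes(S\mathfrak l)^{\otimes\bullet}$ and $(S\mathfrak m)^{\otimes\bullet}$. The first factor is the cobar complex of a cofree comodule, so its cohomology is $\mathbb K$ in degree $0$. The second has cohomology $\Lambda^\bullet\mathfrak m$, represented by antisymmetric tensors. By the Eilenberg–Zilber and Künneth theorems, the inclusion of $\Lambda^\bullet\mathfrak m$ is a quasi-isomorphism.

Schur functors form a semisimple category in characteristic $0$, so this inclusion is a homotopy equivalence of complexes of Schur functors. The homotopies are linear combinations of permutations of legs. They therefore apply to diagrams and preserve the degree. ∎

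### 3.3. The rigidity theorem

**Theorem 3.4.** *If $(\Phi,\Psi)$ and $(\Phi',\Psi')$ are admissible, then $\Psi'=(F^{1,2}\Psi)^G$ for some $G$, where $F$ is as in Theorem 1.1.*

*Proof.* By Lemma 3.2 we may assume that $\Phi=\Phi'$. Suppose that $\Psi'-\Psi=\psi+(\text{higher terms})$, with $\psi$ of degree $d\ge1$.

Comparing the degree $d$ parts of (P) gives $\delta\psi=0$. Write $\psi=\delta g+\omega$ as in Lemma 3.3.

The constant term of $E^{0,2}$ is $\tau_2$. Comparing the degree $d$ parts of (O) therefore gives
$$[\tau_2,\ \psi^{0,1,2}-\psi^{0,2,1}]=0.\tag{3.1}$$
The contribution of $\delta g$ to $\psi^{0,1,2}-\psi^{0,2,1}$ is
$$g^{01,2}-g^{02,1}+g^{0,1}-g^{0,2}.$$
Each of these four terms commutes with $\tau_2$, by Lemma 2.4(2). Hence (3.1) says that $[\tau_2,\omega]=0$.

Averaging the conjugates of $\omega$ by the powers of $\tau_2$ then gives back $\omega$. On the other hand, this average inserts $e$ on the leg on the strand $2$, which already carries $1-e$. So $\omega=0$.

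Deleting both strands in $\psi=\delta g$ and using (1.4) gives $g^{0,\emptyset}=0$. Twisting by $1-g$ changes $\Psi$ by $\delta g$ in degree $d$, and leaves lower degrees unchanged. Thus $\Psi^{1-g}$ agrees with $\Psi'$ through degree $d$. The product of the successive twists converges in $A_1$ and gives $G$. ∎

## 4. The canonical invariant

### 4.1. Independence of the associator

**Proposition 4.1.** *For every admissible pair, the formulas (1.5) define a functor from B-tangles to Jacobi $N$-diagrams. Any two of these functors are conjugate, and they agree on links.*

*Proof.* Fix a cyclotomic associator $(\Phi,\Psi)$, with functor $Z$. Let $(\Phi',\Psi')$ be admissible. Choose $F$, $K_w$ and $G$ by Theorems 1.1 and 3.4, and put $\Gamma_w=G^{0,w}K_w$. For a B-tangle $T:\bullet w\to\bullet w'$, define
$$Z'(T)=\Gamma_{w'}\,Z(T)\,\Gamma_w^{-1}.$$
This is a functor. We check that it satisfies (1.5) for $(\Phi',\Psi')$.

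For an ordinary tangle, this follows from Theorem 1.1 and the naturality statement in Lemma 2.4(1).

For $\tau_{\bullet,\epsilon}\otimes\mathrm{id}_w$, recall that $K_{(\epsilon w)}=F^{\epsilon,w}(K_\epsilon\otimes K_w)$. The factor $K_\epsilon\otimes K_w$ commutes with $\Psi^{0,\epsilon,w}$ and $E^{0,\epsilon}$. The element $E^{0,\epsilon}$ commutes with $G^{0\epsilon,w}G^{0,\epsilon}$. Consequently
$$\Gamma_{(\epsilon w)}\,\Psi^{0,\epsilon,w}E^{0,\epsilon}(\Psi^{0,\epsilon,w})^{-1}\,\Gamma_{(\epsilon w)}^{-1}=\Psi'^{\,0,\epsilon,w}E^{0,\epsilon}(\Psi'^{\,0,\epsilon,w})^{-1}.$$

Finally $\Gamma_\emptyset=1$, so $Z'(L)=Z(L)$ for every link $L$. ∎

*Proof of Theorem 0.1(1)–(3).* Statement (1) is contained in Proposition 4.1. The values of two cyclotomic functors on a link have the same image under $J$, so they are equal by Proposition 2.3. Since a rational cyclotomic associator exists, their common value is rational. This proves (2).

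Reduction of labels modulo $N'$ sends $e$ to the corresponding idempotent for $N'$, and it preserves $u$, $E$ and $R$. It therefore sends admissible pairs to admissible pairs and commutes with (1.5). Propositions 4.1 and 2.3 give the first claim of (3).

Let $X\mapsto\overline X$ invert labels and multiply the degree $d$ part by $(-1)^d$. Then $\overline R=R^{-1}$ and $\overline E=E^{-1}$, and $\overline\Phi$ is an associator. Applying this involution to (P) and (O), and then inverting (O), shows that $(\overline\Phi,\overline\Psi)$ is admissible.

Complex conjugation of $\mathbb C^*$ inverts crossings and inverts $\tau_{\bullet,\epsilon}$. By (1.5), the value of $Z_{\Phi,\Psi}$ on the mirror image of $L$ is $\overline{Z_{\overline\Phi,\overline\Psi}(L)}$. This equals $\overline{Z_N(L)}$, again by Propositions 4.1 and 2.3. ∎

The cyclotomic KZ equation provides a cyclotomic associator over $\mathbb C$, after rescaling by $2\pi i$ [En]. Its coefficients are multiple polylogarithms at $N$th roots of unity divided by powers of $2\pi i$. By (2), the combinations of these numbers that occur as coefficients of link invariants are all rational.

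### 4.2. Reduction to the core

For an ordinary tangle $T:w\to w$, let $L(T)$ be the closure of $\tau_{\bullet,w}\circ(\mathrm{id}_\bullet\otimes T)$. Cutting along a meridian disc shows that every link in the solid torus has this form. We call $L(\mathrm{id}_+)$ the *core*; its framing is the one carried by $\tau_{\bullet,+}$.

Let $D$ be an $N$-diagram on a circle, and $X$ an ordinary diagram from $w$ to $w$. Define $D\star X$ by cabling the circle according to $w$ and inserting $X$. The place of insertion does not matter, by Lemma 2.4(1).

**Proposition 4.2.** *For every Drinfeld associator $\Phi$,*
$$Z_N(L(T))=Z_N(\mathrm{core})\star Z_\Phi(T).$$

*Proof.* By Theorem 1.1 and cyclicity of closure, the right-hand side does not depend on $\Phi$. We may therefore use the associator of a cyclotomic pair $(\Phi,\Psi)$. Since $Z$ is a functor of braided module categories,
$$Z_N(L(T))=Z_\Phi(\mathrm{cap}_w)\circ\Psi^{0,w,w^*}E^{0,w}Z_\Phi(T)\,(\Psi^{0,w,w^*})^{-1}\circ Z_\Phi(\mathrm{cup}_w).$$
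Write the values of the cup and the cap as the undecorated cup and cap, multiplied on $w$ by ordinary series $b_w$ and $b'_w$.

The left and right caps carry the same series. Indeed, they differ by a braiding and a twist, whose exponents cancel on a cap. The zigzag identity then gives $b_wb'_w=\nu^w$. Here $\nu$ is the inverse of the one-strand series obtained by placing $\Phi$ on a zigzag, and $\nu^w$ is its $w$-cable.

Let $\kappa$ be the one-strand series obtained from $\Psi^{0,+,-}E^{0,+}(\Psi^{0,+,-})^{-1}$ by joining its two strands. Ordinary diagrams slide past cabled ones, so the displayed expression is the closure of $(\nu\kappa)^{0,w}Z_\Phi(T)$. For $w=+$ and $T=\mathrm{id}$, it is the closure of $\nu\kappa$. ∎

This proves Theorem 0.1(4). The cyclotomic associator thus enters the invariant of links only through the single rational series $Z_N(\mathrm{core})$.

## 5. Specializations

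Let $\mathfrak g$ be a finite-dimensional Lie superalgebra over $\mathbb K$, with a nondegenerate even invariant tensor $t\in S^2\mathfrak g$. Let $\sigma$ be an automorphism preserving $t$, with $\sigma^N=1$, and put $\mathfrak l=\mathfrak g^\sigma$. Evaluating diagrams, with a factor $\hbar^d$ in degree $d$, maps $A_n$ to the even part of
$$\big(U\mathfrak l\otimes(U\mathfrak g)^{\otimes n}\big)^{\mathfrak l,\sigma}[[\hbar]].$$

**Theorem 5.1.** *Fix a Drinfeld associator $\Phi$. In these algebras, the equations (P), (O) and (1.4) have a solution $\Psi\equiv1\pmod\hbar$, and it is unique up to twist. The resulting invariant of links in the solid torus is the specialization of $Z_N$.*

*Proof.* Existence follows by specializing an admissible pair.

The commutation relations of Lemma 2.4 hold by invariance under $\mathfrak g$, $\mathfrak l$ and $\sigma$. The homotopies of Lemma 3.3 are natural in $\mathfrak l$ and $\mathfrak m$, so they commute with the actions of $\mathfrak l$ and $\sigma$. They therefore restrict to invariants, with no reductivity assumption. The proofs of Theorem 3.4 and Proposition 4.1 now apply, with the $\hbar$-adic order in place of the degree. ∎
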